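\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\ave}[1]{\left\langle#1\right\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rR}{\mathrm{R}}

\begin{document}

\title{Steady Velocity of Adiabatic Piston for Arbitrary Temperature Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the master-Boltzmann equation for a wall of mass $M$ between two ideal gases with particle mass $m$, equal pressures, and temperatures $T_\rL<T_\rR$.
We derive an upper bound on the entropy production of the collisions with the cold gas.
With this bound, we prove that the wall drifts toward the hot gas at all temperatures whenever $M\geq 10m$; a separate argument covers $M=m$.
We then prove that, as $m/M\to0$, the steady velocity is described uniformly in the temperature ratio by one function of $(m/M)(\sqrt{T_\rR/T_\rL}-1)$.
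The standard perturbative formula is only the initial slope of this function: the velocity tends to zero with $T_\rL$, whereas that formula predicts a nonzero limit.
We also bound the linear response coefficient from both sides for every mass ratio.
\end{abstract}

\section{Introduction}\label{sec:intro}

The time-reversal symmetry of mechanics yields relations that hold arbitrarily far from equilibrium \cite{Seifert}.
They fix the sign of the entropy production, and hence the direction of heat flow between two baths.
They do not fix the direction of a second current that the heat flow induces.
Such a current is usually computed by an expansion, whose error and range of validity are rarely known.

The adiabatic piston is a basic example.
A wall of mass $M$ slides in an infinite tube between two ideal gases of particles of mass $m$.
The gases have the same pressure and different temperatures $T_\rL<T_\rR$.
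Although the pressures balance, the wall acquires a steady velocity $J$.
By a formal expansion in $\epsilon\equiv\sqrt{m/M}$, Gruber and Piasecki \cite{GP} obtained the leading term
\begin{equation}
 J_0=\sqrt{\frac{\pi m}{8}}\;\frac{\sqrt{T_\rR}-\sqrt{T_\rL}}{M}.
 \label{eq:J0}
\end{equation}
Itami and Sasa \cite{IS} established the local detailed balance condition for this model, derived a linear response formula for any $\epsilon$, and evaluated it to leading order in $\epsilon$.
Their result is the linearization of (\ref{eq:J0}) in the temperature difference.

The expansion was developed further in Ref.~\cite{GF}, and Meurs, Van den Broeck, and Garcia \cite{MVG} carried it two orders beyond (\ref{eq:J0}).
It was later extended to the large deviation function \cite{INNS}, and its mechanism was explained in Ref.~\cite{FKS}.
These calculations have no error bounds.
Chernov \cite{Chernov} derived the leading term rigorously for a mechanical model, under a velocity cutoff that excludes Maxwellian gases.
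For $M=m$, Piasecki and Gruber \cite{PG} solved the kinetic equation exactly.
They proved $J>0$ for small temperature differences and checked it numerically for larger ones.
To our knowledge, the sign of $J$ has not been proved for all temperatures at any finite mass ratio.

In this paper, we prove three results for the model of Ref.~\cite{IS}.
Put $\lambda\equiv\sqrt{T_\rR/T_\rL}>1$.
First, for \emph{every} mass ratio,
\begin{equation}
 \lim_{\lambda\to1}\frac{J}{J_0}=\frac{1+R(\epsilon)}{\sqrt{1+\epsilon^2}},
 \qquad 0<R(\epsilon)<\min(\epsilon^2,1),
 \qquad \lim_{\epsilon\to\infty}R(\epsilon)=\frac4\pi-1 .
 \label{eq:res1}
\end{equation}
Second, for \emph{all} temperatures,
\begin{equation}
 J\geq\frac{J_0}{6(1+3\epsilon\lambda)}>0\quad\text{if } M\geq10m,
 \qquad\text{and}\qquad J>0\quad\text{if } M=m .
 \label{eq:res2}
\end{equation}
Third, and this is the main result, the velocity of a heavy wall obeys a law that is uniform in the temperatures:
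\begin{equation}
 \lim_{\epsilon\to0}\;\sup_{\lambda>1}\left|\frac{J}{\sqrt{T_\rL/m}\;\mathcal U\big(\epsilon^2(\lambda-1)\big)}-1\right|=0 .
 \label{eq:res3}
\end{equation}
Here $\mathcal U(z)>0$ is the mean of the unique probability density that solves (\ref{eq:limit}) below, and
\begin{equation}
 \mathcal U(z)\sim\sqrt{\pi/8}\;z\quad(z\to0),\qquad
 \mathcal U(z)\sim\sqrt{2\log z}\quad(z\to\infty),
 \label{eq:Uasym}
\end{equation}
where $\sim$ means that the ratio tends to one.
The first limit gives (\ref{eq:J0}), and the second shows that (\ref{eq:J0}) fails when $T_\rR/T_\rL\gg(M/m)^2$.
The combination $\epsilon^2\lambda$ is already visible in the higher terms of the series in Ref.~\cite{MVG}.

Several tools are borrowed.
Bounding a current by the entropy production through the Cauchy--Schwarz inequality follows Ref.~\cite{SST}.
We also use the Dirichlet and Thomson principles \cite{LP}, the semigroup solution of Stein's equation \cite{Barbour}, and moment equations as in Refs.~\cite{MVG,Chernov}.
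The main new ingredient is the bound (\ref{eq:D}), which vanishes quadratically at equilibrium and remains useful at all temperatures.

The plan is the following.
Section~\ref{sec:model} defines the model, and Sect.~\ref{sec:EP} derives the entropy production bound.
We prove (\ref{eq:res1}) in Sect.~\ref{sec:LR}, (\ref{eq:res2}) in Sect.~\ref{sec:dir}, and (\ref{eq:res3}) and (\ref{eq:Uasym}) in Sect.~\ref{sec:unif}.
Section~\ref{sec:CR} states what remains open, and the Appendix proves two elementary inequalities.
We set $k_{\mathrm B}=1$.
The letters $C$ and $c$ denote positive constants, which are independent of $\epsilon$ and $\lambda$ from Sect.~\ref{sec:dir} on.

\section{Model}\label{sec:model}

\subsection{Setup}

Let $p$ be the pressure, $S$ the cross section, and $V$ the velocity of the wall.
Left particles of velocity $v$ hit the wall at the rate $(pS/T_\rL)(v-V)_+$, and right particles at the rate $(pS/T_\rR)(V-v)_+$, each weighted by the Maxwell distribution of the gas.
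Here $x_\pm\equiv\max(\pm x,0)$.
Recollisions are neglected.
The velocities after a collision are
\begin{equation}
 V'=V+a(v-V),\qquad v'=v-2b(v-V),\qquad
 a\equiv\frac{2m}{M+m},\quad b\equiv\frac{M}{M+m}.
\end{equation}
Thus $a+2b=2$ and $a=2b\epsilon^2$.
The collision map is an area-preserving involution.
It reverses $v-V$ and conserves $V+\epsilon^2v$ and $V^2+\epsilon^2v^2$.

We measure velocities in units of $\sqrt{T_\rR/m}$ and time in units of $\sqrt{mT_\rR}/(pS)$.
The incoming velocities are then $v_\rL=Z/\lambda$ and $v_\rR=Z$, where $Z$ is a standard Gaussian variable independent of $V$.
Writing $\E$ for Gaussian averages, the generator is
\begin{equation}
 Lf(V)=\lambda^2\,\E\big[(v_\rL-V)_+\{f(V')-f(V)\}\big]+\E\big[(V-v_\rR)_+\{f(V')-f(V)\}\big].
 \label{eq:L}
\end{equation}

\subsection{Steady State}\label{sec:steady}

We use the Foster--Lyapunov criterion \cite{MT} in the following form.
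Suppose that compact sets are small sets for the process sampled at integer times, and that $LF\leq C-cF$ for a function $F\geq1$ that diverges at infinity.
Then the process does not explode and has a unique stationary law.
The stationary mean of $F$ is at most $C/c$, and expectations of functions bounded by $F$ converge exponentially fast, with a prefactor proportional to $F$.

In our model, the jump rate density $\omega(V\to V')$ is continuous, and positive for $V'\neq V$, which gives the first hypothesis.
Since $|1-a|<1$, the second holds for $F=1+V^{2n}$ with any $n\geq1$, locally uniformly in $\lambda$.
The stationary density $P$ satisfies
\begin{equation}
 \kappa(V')P(V')=\int\dd V\,P(V)\,\omega(V\to V'),
 \label{eq:balance}
\end{equation}
where $\kappa\geq c$ is the escape rate.
Because $\omega\leq C(1+|V|)$, the density is positive and bounded.

We write $\ave{\ }$ for the average over $P$ and $Z$, so that $J=\ave{V}$.
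By (\ref{eq:balance}), $\ave{Lf}=0$ whenever $\kappa Pf$ is integrable.
This covers functions of polynomial growth.
It also covers $f=\log P$, because $P|\log P|\leq CP+2\sqrt P$.
The moment bounds and uniqueness imply that averages of continuous functions of polynomial growth are continuous in $\lambda$.

\subsection{Notations}

Let $\gamma$ and $\Phi$ be the density and the distribution function of $Z$.
Put $\delta\equiv\lambda-1$, $c_0\equiv\sqrt{2/\pi}$, and $j\equiv J/J_0$.
In our units, $J_0=\epsilon^2\delta/(2c_0\lambda)$.
We define
\begin{equation}
 g_n(x)\equiv\E(Z-x)_+^n,\quad I(x)\equiv\E|x-Z|,\quad h(x)\equiv\int_0^xI,\quad
 \varphi(x)\equiv g_2(x)-\tfrac12+c_0x,
\end{equation}
with $g_0\equiv1-\Phi$.
Gaussian integration by parts gives, for $n\geq1$,
\begin{gather}
 g_n'=-ng_{n-1},\qquad g_{n+1}=-xg_n+ng_{n-1},\qquad 2g_1=I-x,\qquad 2g_2=1+x^2-2h,\notag\\
 I'=2\Phi-1,\qquad I=2\gamma+xI',\qquad 2h=xI+I',\qquad \varphi''=2g_0 .
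\end{gather}
We have $\varphi(0)=\varphi'(0)=0$ and
\begin{equation}
 \max(c_0,|x|)\leq I(x)\leq\min\big(c_0+|x|,\;c_0(1+x^2/2)\big).
\end{equation}

\section{Bound on Entropy Production}\label{sec:EP}

\subsection{Force Balance}

The relation $\ave{LV}=0$ reads $\ave{g_2(\lambda V)}=\ave{g_2(-V)}$, or equivalently
\begin{equation}
 c_0\delta J+2\ave{h(V)}=\ave{\Lambda},\qquad \Lambda(V)\equiv\varphi(\lambda V)-\varphi(V)\geq0 .
 \label{eq:force}
\end{equation}
If $h$ were linear, this would give $J>0$ at once.
The nonlinear part of $h$ cannot be controlled by absolute moments of $V$ alone, because these stay nonzero as $\delta\to0$ while $\ave\Lambda$ vanishes.
We need an estimate that becomes exact at equilibrium, and the entropy production provides one.

\subsection{Dissipation in Collisions with Cold Gas}

For two positive densities, we put
\begin{equation}
 D(\Gamma\|\tilde\Gamma)\equiv\int\Big[\Gamma\log\frac{\Gamma}{\tilde\Gamma}-\Gamma+\tilde\Gamma\Big]
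 \;\geq\;\int\frac{(\Gamma-\tilde\Gamma)^2}{2(\Gamma+\tilde\Gamma)} ,
 \label{eq:KL}
\end{equation}
where the inequality follows from Taylor's theorem.
On the half plane $v>V$, we consider
\begin{equation}
 \Gamma_\rL\equiv\lambda^3(v-V)P(V)\gamma(\lambda v),\qquad
 \tilde\Gamma_\rL\equiv\lambda^3(v-V)P(V')\gamma(\lambda v'),
\end{equation}
and define $\mathcal D\equiv D(\Gamma_\rL\|\tilde\Gamma_\rL)$.
This is the entropy production of the left collisions given by the local detailed balance condition of Ref.~\cite{IS}.
The difference $\int(\tilde\Gamma_\rL-\Gamma_\rL)=\lambda^2J$ is the contribution of the escape rates identified there.

For the right collisions, we put $u=V-v>0$.
We compare their flux with a deformed reverse flux,
\begin{equation}
 \Gamma_\rR\equiv uP(V)\gamma(v),\qquad
 \tilde\Gamma_\rR\equiv\tau^2uP(V')\gamma(\zeta V'+\tau u),
\end{equation}
where $\zeta\equiv1+2b\delta$ and $\tau\equiv1+2ab\delta$.
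These values give $\zeta V'+\tau u=\zeta v+2b\lambda u$.
With $n\equiv\ave{g_1(-V)}$, we have
\begin{equation}
 \int\Gamma_\rR=n,\quad\int\Gamma_\rR\,uv=-2n,\quad\int\Gamma_\rR\,v^2=2n-\ave{V\Phi(V)},\quad
 \int\tilde\Gamma_\rR=\ave{g_1(\zeta V)} .
\end{equation}
The energy gained by the left gas equals that lost by the right gas, so that
\begin{equation}
 \int\Gamma_\rL\frac{v'^2-v^2}{2}=\int\Gamma_\rR\frac{v^2-v'^2}{2}=4bn-2b^2\int\Gamma_\rR\,u^2 .
\end{equation}

Now we add the two divergences.
The terms with $\log P$ cancel by stationarity, and those with $\int\Gamma_\rR u^2$ cancel by the choice of $\zeta$ and $\tau$.
We obtain
\begin{align}
 \mathcal D+D(\Gamma_\rR\|\tilde\Gamma_\rR)
 &=n\big[\zeta^2-1-2\log\tau+4b\lambda(\lambda-\zeta)\big]+\lambda^2J\notag\\
 &\quad+\ave{g_1(\zeta V)-g_1(-V)-\tfrac12(\zeta^2-1)V\Phi(V)} .
 \label{eq:sum}
\end{align}
Since $I'(x)/x$ decreases in $|x|$, $I$ is a concave function of $x^2$.
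Hence $I(\zeta V)-I(V)\leq\frac12(\zeta^2-1)VI'(V)$, and the last average in (\ref{eq:sum}) is at most $-\frac14(\zeta+1)^2J$.
By $\log(1+t)\geq t-t^2/2$ for $t\geq0$, the square bracket is at most $2ab(1+2ab)\delta^2$.
Using $2n=\ave I+J$, we arrive at
\begin{equation}
 \mathcal D\leq ab(1+2ab)\,\delta^2\big(\ave{I}+J\big)+\big[\lambda^2-(1+b\delta)^2\big]J .
 \label{eq:D}
\end{equation}
This holds for all masses and temperatures.
The last bracket lies between $0$ and $a\lambda\delta$.

\subsection{Bound on Nonlinear Friction}

Next, for $\epsilon<1$, we express $\ave h$ through $\tilde\Gamma_\rL-\Gamma_\rL$.
Let $Y\equiv V+\epsilon^2v_\rL$, which is conserved in a collision, and define
\begin{equation}
 k(y)\equiv\int_0^1\dd t\;\sigma_t\,I(ty/\sigma_t),\qquad
 \sigma_t^2\equiv1+\epsilon^2\lambda^{-2}(1-t^2-\epsilon^2t^2).
\end{equation}
The bounds on $I$ give
\begin{equation}
 \sqrt{1-\epsilon^4}\leq\frac{k(0)}{c_0}\leq1+\frac{\epsilon^2}{3},\qquad
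 0\leq\bar k(y)\equiv k(y)-k(0)\leq\frac{c_0y^2}{6\sqrt{1-\epsilon^4}} .
 \label{eq:k}
\end{equation}
Put $\xi_t\equiv tV+[1+\epsilon^2\lambda^{-2}(1-t^2)]^{1/2}Z$, so that $\E k(Y)=\int_0^1\dd t\,\E|\xi_t|$.
Gaussian integration by parts yields
\begin{equation}
 \E[(V-v_\rL)k(Y)]=\Big(V-\frac{\epsilon^2}{\lambda^2}\partial_V\Big)\int_0^1\dd t\,\E|\xi_t|
 =\int_0^1\dd t\,\frac{\dd}{\dd t}\frac{\E[\xi_t|\xi_t|]}{2}=h(V).
\end{equation}
Thus (\ref{eq:force}) becomes the exact relation
\begin{equation}
 [c_0\delta+2k(0)]\,J=\ave\Lambda-\Xi,\qquad \Xi\equiv2\ave{(V-v_\rL)\bar k(Y)} .
 \label{eq:exact}
\end{equation}
A change of variables by the collision map gives
\begin{equation}
 \int(\tilde\Gamma_\rL-\Gamma_\rL)\bar k=\frac{\lambda^2\Xi}{2},\qquad
 \int(\tilde\Gamma_\rL+\Gamma_\rL)\bar k^2=\lambda^2\ave{|V-v_\rL|\bar k^2}.
\end{equation}
By (\ref{eq:KL}), (\ref{eq:k}), and the Cauchy--Schwarz inequality, we obtain
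\begin{equation}
 \Xi^2\leq\frac{2c_0^2\,\mathcal D}{9(1-\epsilon^4)\lambda^2}\ave{|V-v_\rL|\,Y^4}.
 \label{eq:Xi}
\end{equation}

\section{Linear Response for Arbitrary Mass Ratio}\label{sec:LR}

\subsection{Linear Response Formula}

In this section, $L_0$ and $\ave{\ }_0$ refer to $\lambda=1$, where $x\equiv V/\epsilon$ is a standard Gaussian variable and $L_0$ is symmetric.
By Sect.~\ref{sec:steady}, $-L_0$ has an inverse on continuous odd functions of polynomial growth.
Let $\phi\equiv(-L_0)^{-1}V$.
Then $J=\ave{(L-L_0)\phi}$, and $\partial_\lambda[\lambda^3\gamma(\lambda v)]=(3-v^2)\gamma(v)$ at $\lambda=1$.
Using continuity in $\lambda$, reflection symmetry, and the collision map, we obtain
\begin{align}
 \lim_{\lambda\to1}\frac J\delta
 &=\tfrac12\ave{(3-v^2)(v-V)\{\phi(V')-\phi(V)\}}_0\notag\\
 &=\tfrac12\ave{\phi(V)(v-V)(v^2+v'^2-6)}_0
 =2b\epsilon^3\ave{\phi\,(x-bH_3(x))}_0 ,
 \label{eq:LRF}
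\end{align}
where $H_n$ are the monic Hermite polynomials.
This is the linear response formula of Ref.~\cite{IS}, with the heat flux evaluated exactly.

Put $d\equiv1-b=b\epsilon^2$ and $A\equiv-\sqrt b\,L_0/(4c_0d)$.
We define the inner product $[f,f']\equiv\ave{fA^{-1}f'}_0$, with norm $\|f\|$.
Then (\ref{eq:LRF}) reads
\begin{equation}
 \lim_{\lambda\to1}j=\sqrt b\,(1+R),\qquad 1+R\equiv[x,\,x-bH_3].
\end{equation}

\subsection{Variational Bounds}

The values of $x$ before and after a collision are $x=\sqrt b\,y-\sqrt d\,w$ and $x'=\sqrt b\,y+\sqrt d\,w$.
Here $y$ and $w=\sqrt b\,(v-V)$ are independent standard Gaussian variables.
We have
\begin{equation}
 \ave{\psi A\psi}_0=\frac{\E\big[|w|\{\psi(x')-\psi(x)\}^2\big]}{8c_0d},\qquad
 \|f\|^2=\sup_\psi\frac{\ave{f\psi}_0^2}{\ave{\psi A\psi}_0}.
 \label{eq:Dirichlet}
\end{equation}
We say that a function $\chi(y,w)$, even in $w$, represents $f$ if $f(x')=\E[w\chi\,|\,x']/\sqrt d$.
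In that case $\ave{f\psi}_0=\E[w\chi\{\psi(x')-\psi(x)\}]/(2\sqrt d)$, and the Cauchy--Schwarz inequality gives
\begin{equation}
 \|f\|^2\leq2c_0\,\E[|w|\chi^2].
 \label{eq:Thomson}
\end{equation}
We use $\E[H_i(w)H_l(y)|x']=d^{i/2}b^{l/2}H_{i+l}(x')$.
We also use $\E|w|^n=c_0,2c_0,8c_0,48c_0$ for $n=1,3,5,7$, respectively.

First, consider $H_3$.
The trial function $\psi=H_3$ has $\ave{\psi A\psi}_0=18b^2+9d^2$.
The functions $H_2(y)/b$ and $(w^2-3)/d$ both represent $H_3$.
They are orthogonal in (\ref{eq:Thomson}), and give the bounds $8/(\pi b^2)$ and $20/(\pi d^2)$.
Taking their best mixture, we obtain
\begin{equation}
 \frac{4}{2+\epsilon^4}\leq b^2\|H_3\|^2\leq\frac{40}{\pi(5+2\epsilon^4)} .
 \label{eq:H3}
\end{equation}

Next, consider $f_0\equiv x-Ax$.
It is represented by $1-|w|/(2c_0)$, so that $\|f_0\|^2\leq4/\pi-1$.
We expand $w|w|/(2c_0)=\sum_{n\geq0}e_nH_{2n+1}(w)$, where $e_0=1$, $e_1=1/6$, and $\sum_ne_n^2(2n+1)!=3\pi/8$.
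Then
\begin{equation}
 f_0=-\frac d6H_3+f_1,\qquad f_1\equiv-\sum_{n\geq2}e_nd^nH_{2n+1}.
\end{equation}
The function $f_1$ is represented by $\frac12-|w|/(2c_0)+w^2/6$.
For $\epsilon\leq1$, it is also represented by $-\sum_{n\geq2}e_n\epsilon^{2n}H_{2n}(y)$.
These choices give
\begin{equation}
 \|f_1\|^2\leq\frac{29}{9\pi}-1<0.026,\qquad
 \|f_1\|^2\leq\frac{4}{5\pi}\Big(\frac{3\pi}8-\frac76\Big)\epsilon^8<0.003\,\epsilon^8\quad(\epsilon\leq1).
 \label{eq:f1}
\end{equation}
By (\ref{eq:H3}), $(d/6)^2\|H_3\|^2\geq\min(\epsilon^4,1)/27$.
Hence $\|f_1\|<(d/6)\|H_3\|$ for every $\epsilon$.

\subsection{Estimate of $R$}

We have $[x,f]=\ave{xf}_0+[f_0,f]$ and $\ave{xf_0}_0=0$.
It follows that $\|x\|^2=1+\|f_0\|^2$ and
\begin{equation}
 R=[f_0,f_0-bH_3]=\Big\|f_1-\Big(\frac b2+\frac d6\Big)H_3\Big\|^2-\frac{b^2}4\|H_3\|^2>0,
\end{equation}
where the last step is the triangle inequality.

For the upper bound, we use $R\leq\|f_0\|(\|f_0\|+b\|H_3\|)$.
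If $\epsilon\geq1$, then $\|f_0\|<0.523$ and $b\|H_3\|<1.35$, so that $R<1$.
If $\epsilon\leq1$, then $b\|H_3\|<1.6$, and (\ref{eq:f1}) gives $\|f_0\|<0.33\epsilon^2$, so that $R<\epsilon^2$.

Finally, the trial function $\psi=\mathrm{sgn}\,x$ gives $\|x\|^2\geq4d/\pi$.
As $\epsilon\to\infty$, we thus have $\|f_0\|^2\to4/\pi-1$ and $b\|H_3\|\to0$.
This completes the proof of (\ref{eq:res1}).

\section{Direction of Motion Far from Equilibrium}\label{sec:dir}

\subsection{Moment Relations}

Let $A_n\equiv\lambda^{2-n}g_n(\lambda V)$ and $B_n\equiv g_n(-V)$, and put
\begin{equation}
 s\equiv V(B_2-A_2),\quad s_1\equiv V(B_2-\lambda^{-2}A_2),\quad I_l\equiv B_1+\lambda^{-2l}A_1\quad(l=1,2).
\end{equation}
We have $2I_1=I(V)+I(\lambda V)/\lambda$, and $g_2$ is decreasing with $g_2(0)=1/2$.
Hence
\begin{gather}
 \tfrac12(1+\lambda^{-1})I\leq I_1\leq I,\qquad I_2\leq I_1,\qquad s_1\geq\tfrac12(1-\lambda^{-2})V,\notag\\
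 s\geq2Vh=V^2I+VI'\geq2c_0V^2,\qquad s\geq c|V|\min(\lambda|V|,1).
 \label{eq:pointwise}
\end{gather}
The recursion for $g_n$ gives
\begin{gather}
 A_3+B_3=s+2I_1,\qquad V(B_4-A_4)=V^2(s+2I_1)+3s_1,\notag\\
 A_5+B_5=V^2(s+2I_1)+7s_1+8I_2 .
\end{gather}
Therefore $\ave{LV^2}=0$ and $\ave{LV^4}=0$ become
\begin{gather}
 \bar s\equiv\ave s=2\epsilon^2\ave{I_1},\label{eq:m2}\\
 (4-6a+4a^2-a^3)\ave{V^2s}=2a(6-4a+a^2)\ave{V^2I_1}-a^2(12-7a)\ave{s_1}+8a^3\ave{I_2}.
 \label{eq:m4}
\end{gather}
From (\ref{eq:m2}) and $I\leq c_0+s/4$, we obtain for $\epsilon\leq1$
\begin{equation}
 \epsilon^2(1+\lambda^{-1})\ave I\leq\bar s\leq4c_0\epsilon^2,\qquad\ave I\leq2c_0,\qquad\ave{V^2}\leq2\epsilon^2 .
 \label{eq:apriori}
\end{equation}

Now assume $\epsilon^2\leq1/10$, that is, $a\leq2/11$, and $J\geq0$.
Then $\ave{s_1}\geq0$.
Put $\nu^2\equiv\ave{V^2s}/\bar s$.
We insert $V^2I_1\leq\frac12s(1+V^2/2)$ and $\ave{I_2}\leq b\bar s/a$ into (\ref{eq:m4}), and find
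\begin{equation}
 \nu^2\leq\epsilon^2\,\frac{(2-a)(6+4a-3a^2)}{4-9a+6a^2-\frac32a^3}\leq5\epsilon^2 .
 \label{eq:nu}
\end{equation}
The last step is equivalent to $8-47a+40a^2-\frac{21}2a^3\geq0$.
This polynomial decreases on $[0,2/11]$ and is positive at $2/11$.

\subsection{Heavy Wall}

We keep the assumptions $\epsilon^2\leq1/10$ and $J\geq0$, and estimate the two terms on the right side of (\ref{eq:exact}).

First, we expand $Y^4$ in (\ref{eq:Xi}).
The terms odd in $v_\rL$ have nonpositive averages, because $|V-v|-|V+v|$ has the sign of $-Vv$.
For the even terms, $\E[|V-v_\rL|v_\rL^{2l}]\leq\E[\max(|V|,|Z|)Z^{2l}]$.
The right side equals $I$ for $l=0$ and $I+2\gamma$ for $l=1$.
It is at most $3|V|+8c_0\leq11I$ for $l=2$.
Since $V^2(I+2\gamma)\leq V^2I+VI'\leq s$, we obtain
\begin{equation}
 \ave{|V-v_\rL|Y^4}\leq(\nu^2+6\epsilon^4+11\epsilon^6)\,\bar s\leq5.71\,\epsilon^2\bar s .
\end{equation}

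The function $ab(1+2ab)/\epsilon^2=2(1+6\epsilon^2+\epsilon^4)/(1+\epsilon^2)^4$ increases for $\epsilon^2\leq1/10$, and stays below $2.2$.
Moreover, $a\leq2\epsilon^2$ and $J\leq\lambda J/\delta\leq\frac\pi4j\epsilon^2\ave I$.
Hence (\ref{eq:D}) gives $\mathcal D\leq\delta^2\epsilon^2\ave I(2.2+0.33j)$.
Combining this with (\ref{eq:Xi}) and (\ref{eq:apriori}), we obtain
\begin{equation}
 |\Xi|\leq\frac{\delta\epsilon\bar s}{\lambda}\left[0.816\,(2.2+0.33j)\frac{\lambda}{\lambda+1}\right]^{1/2}.
 \label{eq:Xi2}
\end{equation}

Next, the Appendix shows that
\begin{equation}
 \Lambda\geq\delta\,s\,W(|V|),\qquad W(t)\equiv\frac{\eta(\lambda t/c_0)}{2c_0(1+t^2/6)},\qquad
 \eta(t)\equiv\frac{1-\e^{-t}}{t}=\int_0^1\dd x\,\e^{-tx}.
 \label{eq:Lam1}
\end{equation}
As a function of $t^2$, $W$ is a product of positive, decreasing, convex functions, and so it is convex.
Jensen's inequality for the density $sP/\bar s$, together with (\ref{eq:nu}), gives
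\begin{equation}
 \ave\Lambda\geq\delta\,\bar s\,W(\sqrt5\epsilon).
 \label{eq:Lam2}
\end{equation}

Suppose that $0\leq j\leq1/6$.
Then the ratio of (\ref{eq:Xi2}) to (\ref{eq:Lam2}) satisfies
\begin{equation}
 \frac{|\Xi|}{\ave\Lambda}\leq1.357\,\epsilon\sqrt{\frac{\lambda}{\lambda+1}}\;
 \frac{2\sqrt5\epsilon\,(1+5\epsilon^2/6)}{1-\e^{-\sqrt5\epsilon\lambda/c_0}}
 \leq0.658\,G(\lambda),\qquad
 G(\lambda)\equiv\frac{\sqrt{\lambda/(\lambda+1)}}{1-\e^{-\sqrt\pi\lambda/2}},
\end{equation}
because the middle expression increases with $\epsilon$.
On $[1,2]$, we have $\lambda G'/G\leq\frac14-\sqrt\pi/(\e^{\sqrt\pi}-1)<0$, so that $G\leq G(1)<1.21$.
For $\lambda\geq2$, we have $G\leq(1-\e^{-\sqrt\pi})^{-1}<1.21$.
Thus $|\Xi|\leq\frac45\ave\Lambda$.
By (\ref{eq:exact}), (\ref{eq:k}), (\ref{eq:apriori}), and $\eta(t)\geq1/(1+t)$, we obtain
\begin{equation}
 j\geq\frac{\eta(\sqrt5\epsilon\lambda/c_0)}{5(1+\epsilon^2/3)(1+5\epsilon^2/6)}\geq\frac{1}{6(1+3\epsilon\lambda)} .
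 \label{eq:jlow}
\end{equation}
The last bound is trivial if $j>1/6$, and hence it holds whenever $J\geq0$.

Finally, we remove the assumption $J\geq0$.
By (\ref{eq:jlow}), $J$ cannot vanish at any $\lambda>1$.
It is continuous in $\lambda$, and positive for $\lambda$ slightly above $1$ by (\ref{eq:res1}).
It is therefore positive for all $\lambda>1$, which proves the first part of (\ref{eq:res2}).

\subsection{Equal Masses}

For $M=m$, we have $V'=v$, and two derivatives turn the equation into a differential one, as observed in Ref.~\cite{PG}.
We apply this idea to $L$ instead of the equation for $P$.
The escape rate is $\kappa(V)=\lambda g_1(\lambda V)+g_1(-V)$, and (\ref{eq:L}) gives $(L\phi)''=-\kappa\phi''-2\kappa'\phi'$.
Thus $L\phi$ is affine for $\phi(V)\equiv\int_0^V\kappa^{-2}$.
Its slope is
\begin{equation}
 (L\phi)'(0)=-\frac1{\kappa(0)}-\int_0^\infty\dd v\,\lambda^3\gamma(\lambda v)\phi(v)+\int_{-\infty}^0\dd v\,\gamma(v)\phi(v)<0 .
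\end{equation}
By $\ave{L\phi}=0$, $J$ has the sign of $L\phi(0)$.
Integration by parts gives
\begin{equation}
 L\phi(0)=\int_0^\infty\dd x\,\gamma(x)\big[\kappa(x/\lambda)^{-2}-\kappa(-x)^{-2}\big].
\end{equation}
Since $g_1$ is strictly decreasing, we have for $x>0$
\begin{equation}
 \kappa(-x)-\kappa(x/\lambda)=\lambda\big[g_1(-\lambda x)-g_1(x)\big]-\big[g_1(-x/\lambda)-g_1(x)\big]>0 .
\end{equation}
Hence $J>0$, which is the second part of (\ref{eq:res2}).

\section{Uniform Law for Heavy Wall}\label{sec:unif}

Let $z\equiv\epsilon^2\delta$, and let $X\equiv\lambda V$ be the velocity in units of $\sqrt{T_\rL/m}$.
We determine $\ave X$ in three regimes of $z$ and then join them.

For $\epsilon^2\leq1/10$, we now know that $J>0$, and we can sharpen (\ref{eq:nu}).
The bounds (\ref{eq:pointwise}) give $V^2I\leq Cs(\lambda^{-1}+|V|)$.
Then (\ref{eq:m4}) yields $\nu^2\leq C(\epsilon^2/\lambda+\epsilon^2\nu+\epsilon^4)$, so that
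\begin{equation}
 \lambda^2\nu^2\leq C(\epsilon^2\lambda+\epsilon^4\lambda^2).
 \label{eq:nu2}
\end{equation}

\subsection{Small $z$}

Assume $\epsilon^2\leq1/10$ and $\epsilon^2\lambda\leq1$.
The Appendix shows that
\begin{equation}
 \Big|\Lambda-\frac{\delta s}{2c_0}\Big|\leq C\delta\,s\,|X| .
 \label{eq:Lam3}
\end{equation}
Hence $\ave\Lambda=(\delta\bar s/2c_0)[1+O(\lambda\nu)]$.
By (\ref{eq:m2}) and (\ref{eq:apriori}), $\bar s=c_0\epsilon^2(1+\lambda^{-1})[1+O(\epsilon)]$.
Substituting these relations and (\ref{eq:Xi2}) into (\ref{eq:exact}), we obtain $j=1+O(\lambda\nu)+O(\epsilon\sqrt{1+j})$.
In view of (\ref{eq:nu2}), this implies
\begin{equation}
 \ave X=\sqrt{\pi/8}\;z\,\big[1+O(\epsilon\sqrt\lambda)\big].
 \label{eq:small}
\end{equation}
Since $\epsilon^2\lambda=z+\epsilon^2$, the relative error vanishes when $\epsilon$ and $z$ tend to zero in any manner.

\subsection{Finite $z$}

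Consider a sequence along which $\epsilon\to0$ and $\epsilon^2\delta$ tends to a value $z\in(0,\infty)$.
Then $\lambda\to\infty$ and $a\lambda\to2z$.
By (\ref{eq:pointwise}), $|X|^3\leq1+C\lambda X^2s$.
Thus (\ref{eq:apriori}) and (\ref{eq:nu2}) show that $\ave{|X|^3}$ stays bounded.

For a smooth function $f(X)$ with compact support,
\begin{align}
 \frac{Lf}{a\lambda}&=\frac1a\,\E\big[(Z-X)_+\{f(X+a(Z-X))-f(X)\}\big]\notag\\
 &\quad+\frac1{a\lambda}\,\E\big[(X/\lambda-Z)_+\{f((1-a)X+a\lambda Z)-f(X)\}\big].
\end{align}
This is bounded by a multiple of $1+X^2$, and converges locally uniformly to
\begin{equation}
 g_2(X)f'(X)-\int_0^\infty\dd t\,\gamma(t)f'(X-2zt).
\end{equation}
Every weak limit of the law of $X$ annihilates this expression.
Therefore the two sides of
\begin{equation}
 g_2(x)\rho(x)=\int_0^\infty\dd t\,\gamma(t)\,\rho(x+2zt),
 \label{eq:limit}
\end{equation}
with $\rho$ the limit law, differ as distributions by a constant.
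Both are finite measures, so the constant is zero, and $\rho$ is a probability density that solves (\ref{eq:limit}).
Physically, the cold gas now exerts a deterministic force, while the hot gas still acts by individual kicks.

Next, we show that the solution is unique.
Let $q$ be the difference of two solutions.
Differentiating (\ref{eq:limit}), we have almost everywhere
\begin{equation}
 2z\,(g_2|q|)'(x)=\mathrm{sgn}\,q(x)\int_0^\infty\dd t\,t\gamma(t)\,q(x+2zt)-\gamma(0)|q(x)| .
\end{equation}
Both $g_2|q|$ and its derivative are integrable, and $\int_0^\infty\dd t\,t\gamma(t)=\gamma(0)$.
Integration over $x$ therefore gives
\begin{equation}
 \int\dd x\int_0^\infty\dd t\,t\gamma(t)\big[\,|q(x+2zt)|-q(x+2zt)\,\mathrm{sgn}\,q(x)\big]=0 .
\end{equation}
The integrand is nonnegative, so the continuous function $q$ cannot change sign.
Since $\int q=0$, it vanishes.

We conclude that
\begin{equation}
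 \ave X\to\mathcal U(z)\equiv\int\dd x\,x\,\rho(x).
 \label{eq:finite}
\end{equation}
Integrating (\ref{eq:limit}) gives $\int g_2\rho=1/2$, and hence $c_0\,\mathcal U(z)=\int\varphi\rho>0$.

\subsection{Large $z$}

Here we allow any $\epsilon\leq1$, so that $a\leq1$.
Put $\alpha\equiv a\lambda$, which lies between $z$ and $2z+2$, and let $z\to\infty$.
The force balance and (\ref{eq:apriori}) give
\begin{equation}
 \ave{X_-^2}\leq\ave{g_2(X)}=\ave{g_2(-V)}\leq3 .
 \label{eq:neg}
\end{equation}
Fix $\theta\in(0,1)$.

For the lower bound, let $\ell=(1-\theta)\sqrt{2\log\alpha}$, and let $f$ be $X$ truncated to $[-\ell,\ell+1]$.
Right collisions occur at a mean rate of at most $\ave I\leq2c_0$, and each lowers $f$ by at most $2\ell+1$.
Left collisions never lower $f$.
When $|X|\leq\ell$, those with $Z\geq\ell+1$ occur at a rate of at least $\lambda g_0(\ell+1)$, and each raises $f$ by at least $a$.
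Thus $\ave{Lf}=0$ implies
\begin{equation}
 \mathrm{Prob}(|X|\leq\ell)\leq\frac{2c_0(2\ell+1)}{\alpha\,g_0(\ell+1)}\to0 .
\end{equation}
Together with (\ref{eq:neg}), this gives $\ave X\geq\ell\,[1-o(1)]$.

For the upper bound, let $\ell=(1+\theta)\sqrt{2\log\alpha}$ and $f=(X-\ell)_+^2+\alpha(X-\ell)_+$.
Right collisions never raise $f$.
When $X>\ell$, those with $Z\leq-1$ occur at a rate of at least $g_0(1)$.
Each lowers $X$ by at least $\alpha$, and hence lowers $f$ by at least $\alpha(X-\ell)$.
A left collision satisfies $X\leq X'\leq Z$.
It changes $f$ only if $Z>\ell$, and then by at most $a(Z-X)(2Z+\alpha)$.
Thus $\ave{Lf}=0$ and (\ref{eq:neg}) imply
\begin{equation}
 g_0(1)\ave{(X-\ell)_+}\leq\ave{(Z+X_-)^2(2Z+\alpha)\mathbf 1_{Z>\ell}}\leq C\alpha\ell^2\e^{-\ell^2/2}\to0 .
\end{equation}
Since $\theta$ is arbitrary, we obtain
\begin{equation}
 \ave X\sim\sqrt{2\log z}\qquad(z\to\infty),\quad\text{uniformly for }M\geq m.
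 \label{eq:large}
\end{equation}

\subsection{Matching}

Write $\ave X=\mathcal X(\epsilon,z)$.
Take any sequence $(\epsilon_n,z_n)$ with $\epsilon_n\to0$, and pass to a subsequence along which $z_n$ converges in $[0,\infty]$.
By (\ref{eq:finite}) at fixed $z$, we can choose $\epsilon_n'\to0$ such that $\mathcal X(\epsilon_n',z_n)/\mathcal U(z_n)\to1$.
One of (\ref{eq:small}), (\ref{eq:finite}), and (\ref{eq:large}) applies to both sequences, and shows that $\mathcal X(\epsilon_n,z_n)/\mathcal X(\epsilon_n',z_n)\to1$.
This proves (\ref{eq:res3}).
Applying (\ref{eq:small}) and (\ref{eq:large}) to $(\epsilon_n',z_n)$ proves (\ref{eq:Uasym}).

\section{Concluding Remarks}\label{sec:CR}

We have removed, one at a time, the two small parameters in the formula of Ref.~\cite{IS} for the steady velocity.
In the linear response regime, we bounded the velocity from both sides for every mass ratio.
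For a heavy wall, we proved the direction of motion and determined the velocity uniformly in the temperatures.
In the latter analysis, the local detailed balance condition served to control the nonlinear part of the friction.

One consequence cannot be seen in the leading term $J_0$.
For any fixed $M\geq m$, (\ref{eq:large}) gives
\begin{equation}
 J\sim\sqrt{\frac{T_\rL}{m}\log\frac{T_\rR}{T_\rL}}\qquad(T_\rL/T_\rR\to0),
\end{equation}
which does not depend on the mass of the wall.
At fixed $T_\rR$, the velocity therefore vanishes both as $T_\rL\to T_\rR$ and as $T_\rL\to0$.
Cooling the cold gas first speeds up the wall and eventually brings it to rest.

Two limitations remain.
First, for $M<10m$ with $M\neq m$, we have proved $J>0$ only for temperature ratios close to one and, when $M>m$, for large ratios.
We expect that $J>0$ always holds, but our estimates do not establish this.
Second, all results concern the Markov model.
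In a Hamiltonian system, recollisions may matter when $M$ is not much larger than $m$.
They may also matter when $z$ is not small, because the wall then moves as fast as the cold particles.
How they modify $\mathcal U$ is an open problem.

\section*{Appendix: Inequalities for $\Lambda$}

We prove (\ref{eq:Lam1}) and (\ref{eq:Lam3}), starting from
\begin{equation}
 \Lambda=\int_V^{\lambda V}\varphi',\qquad s=2V\int_{-V}^{\lambda V}g_1,\qquad\varphi'=c_0-2g_1 .
 \label{eq:int}
\end{equation}

First, let $V>0$.
The function $g_1$ is log-concave, being an iterated tail integral of $\gamma$.
Since $g_1(0)=c_0/2$ and $g_1'(0)=-1/2$, we have $2g_1(x)\leq c_0\e^{-x/c_0}$.
Hence $\varphi'(x)\geq x\,\eta(x/c_0)$ for $x>0$, and
\begin{equation}
 \Lambda\geq\tfrac12(\lambda^2-1)V^2\,\eta(\lambda V/c_0).
\end{equation}
Since $g_1$ decreases, its mean on $[-V,\lambda V]$ is at most its mean on $[-V,V]$.
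Thus
\begin{equation}
 s\leq(\lambda+1)Vh(V)\leq c_0(\lambda+1)V^2(1+V^2/6),
\end{equation}
and (\ref{eq:Lam1}) follows.

Next, let $V=-t<0$.
Since $\varphi''(-t)=2\Phi(t)$, the ratio $\varphi(-t)/t^2$ increases with $t$, and $0\leq\varphi(t)\leq t^2/2\leq\varphi(-t)$.
Hence
\begin{gather}
 \Lambda\geq(1-\lambda^{-2})\varphi(-\lambda t)\geq\tfrac12(\lambda^2-1)t^2,\\
 s=t\big[c_0(\lambda+1)t+\varphi(-\lambda t)-\varphi(t)\big]\leq\frac\Lambda\delta(2c_0+\lambda t).
 \label{eq:sneg}
\end{gather}
This gives (\ref{eq:Lam1}), because $\eta(x)\leq1/(1+x/2)$, which is equivalent to $\tanh(x/2)\leq x/2$.

Finally, we prove (\ref{eq:Lam3}).
For $|X|\leq1$, (\ref{eq:int}) gives
\begin{equation}
 \Lambda=\tfrac12(\lambda^2-1)V^2[1+O(|X|)],\qquad s=c_0(\lambda+1)V^2[1+O(|X|)],
\end{equation}
uniformly in $\lambda$, where both square brackets are bounded away from zero.
For $|X|>1$, it suffices to show that $\Lambda/(\delta s)$ is bounded.
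If $X>1$, then $\Lambda\leq c_0\delta V$ and $s\geq cV$.
If $X<-1$, then $\varphi''\leq2$ gives $\Lambda\leq(\lambda^2-1)V^2$, and the equality in (\ref{eq:sneg}) gives $s\geq c_0(\lambda+1)V^2$.

\begin{thebibliography}{99}
\bibitem{Seifert} U. Seifert, Stochastic thermodynamics, fluctuation theorems and molecular machines. Rep. Prog. Phys. \textbf{75}, 126001 (2012)
\bibitem{GP} Ch. Gruber, J. Piasecki, Stationary motion of the adiabatic piston. Physica A \textbf{268}, 412 (1999)
\bibitem{IS} M. Itami, S. Sasa, Nonequilibrium statistical mechanics for adiabatic piston problem. J. Stat. Phys. \textbf{158}, 37 (2015)
\bibitem{GF} Ch. Gruber, L. Frachebourg, On the adiabatic properties of a stochastic adiabatic wall: evolution, stationary non-equilibrium, and equilibrium states. Physica A \textbf{272}, 392 (1999)
\bibitem{MVG} P. Meurs, C. Van den Broeck, A. Garcia, Rectification of thermal fluctuations in ideal gases. Phys. Rev. E \textbf{70}, 051109 (2004)
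\bibitem{INNS} M. Itami, Y. Nakayama, N. Nakagawa, S. Sasa, Effective Langevin equations leading to large deviation function of time-averaged velocity for a nonequilibrium Rayleigh piston. arXiv:2009.13785
\bibitem{FKS} A. Fruleux, R. Kawai, K. Sekimoto, Momentum transfer in nonequilibrium steady states. Phys. Rev. Lett. \textbf{108}, 160601 (2012)
\bibitem{Chernov} N. Chernov, On a slow drift of a massive piston in an ideal gas that remains at mechanical equilibrium. arXiv:cond-mat/0303395
\bibitem{PG} J. Piasecki, Ch. Gruber, From the adiabatic piston to macroscopic motion induced by fluctuations. Physica A \textbf{265}, 463 (1999)
\bibitem{SST} N. Shiraishi, K. Saito, H. Tasaki, Universal trade-off relation between power and efficiency for heat engines. Phys. Rev. Lett. \textbf{117}, 190601 (2016)
\bibitem{LP} R. Lyons, Y. Peres, \emph{Probability on Trees and Networks}. Cambridge University Press (2016)
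\bibitem{Barbour} A.D. Barbour, Stein's method for diffusion approximations. Probab. Theory Relat. Fields \textbf{84}, 297 (1990)
\bibitem{MT} S.P. Meyn, R.L. Tweedie, Stability of Markovian processes III: Foster--Lyapunov criteria for continuous-time processes. Adv. Appl. Probab. \textbf{25}, 518 (1993)
\end{thebibliography}

\end{document}
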